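# The exact power of surrogate data testing against non-stationary Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that surrogate data tests for nonlinearity can reject linear processes that are merely non-stationary. We derive the asymptotic power of the Fourier surrogate test for every Gaussian series with constant mean whose covariance eigenvalues are bounded above and below. No assumption is made on how the covariance depends on time. Let $N$ be the length of the series and $\delta$ the root mean square variation of the covariance of the delay vectors. For the correlation sum with a Gaussian kernel, or with a step kernel of moderate radius, the power tends to one if and only if $N\delta^4\to\infty$. No test of stationarity has a better threshold on this class. The chord estimate of the correlation dimension has the same threshold, apart from exceptional radii.

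## I. INTRODUCTION

In a surrogate data test [1], a statistic such as the correlation sum is computed for an observed series and for copies of it with randomized Fourier phases. A significant difference is often read as a sign of nonlinear dynamics. However, stationarity is also part of the null hypothesis.

Timmer [2] examined this point for an autoregressive oscillator with periodically modulated amplitude or period. In simulations with the chord estimate of the correlation dimension [3], modulations that were difficult to see led to clear rejections. Schmitz and Schreiber [4] estimated rejection rates for a similar process and proposed segment-wise surrogates. Surrogates have since been used deliberately to test stationarity, with time-frequency features [5] or instantaneous phases [6]. In these works the power was assessed numerically.

The available theory mostly concerns the surrogates themselves or the null hypothesis. Chan [7] established validity for circularly stationary Gaussian series. Richard *et al.* [8] showed that surrogates are strictly stationary. Mammen and Nandi [9] showed that surrogate critical values can fluctuate as much as the statistic itself, which changes the features a test responds to. Limit theorems for the correlation sum are known for stationary, weakly dependent data [10]. We know of no result giving the power of the surrogate test with this statistic against non-stationarity.

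Here we obtain the power function uniformly over a class of Gaussian processes with arbitrary time dependence. It yields a necessary and sufficient condition for detection, and it shows that this test for nonlinearity is a rate-optimal test of stationarity. The proof rests on the observation that, once the added phases are fixed, data and surrogates are jointly Gaussian. The tools are known: Hoeffding's projection [11], Price's theorem [12], Chatterjee's second order Poincaré inequality [13], and Ingster's random-sign method for lower bounds [14].

Section II introduces the processes. Section III derives the power and applies it to the two examples of Ref. [2].

## II. NON-STATIONARY GAUSSIAN PROCESSES

Let $x=(x_1,\dots,x_N)$ be Gaussian with constant mean and covariance matrix $\Gamma$. The mean affects none of the statistics below, so we set it to zero. Our only assumption is that $\Gamma\in\mathcal G_\kappa$, the set of covariance matrices with all eigenvalues in $[1/\kappa,\kappa]$, for a fixed $\kappa>1$. The matrix may change arbitrarily with $N$, so periodic, drifting and abrupt changes are all allowed.

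Fix an embedding dimension $m$ and a delay $d$. With indices taken modulo $N$, the delay vectors are
$$v_t=(x_t,x_{t+d},\dots,x_{t+(m-1)d}).$$
We call the indices occurring in $v_t$ its window. Write $\langle\cdot\rangle$ for the average over all time indices and $\|\cdot\|$ for the Frobenius norm. The degree of non-stationarity $\delta$ is defined by
$$\Sigma_t=\operatorname{Cov}(v_t),\qquad \bar\Sigma=\langle\Sigma_t\rangle,\qquad \delta^2=\langle\|\Sigma_t-\bar\Sigma\|^2\rangle. \tag{1}$$

Let $\bar\Gamma_{st}=N^{-1}\sum_u\Gamma_{s+u,t+u}$. This circulant matrix lies in $\mathcal G_\kappa$, and under it every delay vector has covariance $\bar\Sigma$. For an $N\times N$ matrix $A$ we put
$$|A|_4=\Big(N^{-1}\sum_{s,t}A_{st}^4\Big)^{1/4}\le\|A\|_{\rm op}.$$

For a fixed stationary process in the class, $\delta^2=O(1/N)$ and $|\Gamma-\bar\Gamma|_4\to0$. For a cyclostationary process, $\delta$ converges to its value $\delta_\infty$ over one period.

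The examples of Ref. [2] start from an AR(2) process $x^0_t$ with period $10$, relaxation time $\tau=50$ and variance $V_0$. The amplitude modulated process is
$$x_t=[1+\epsilon\sin(2\pi t/250)]\,x_t^0,\qquad 0\le\epsilon<1. \tag{2}$$
The period modulated process is
$$x_t=a_tx_{t-1}+bx_{t-2}+\eta_t,\qquad a_t=2e^{-1/\tau}\cos(2\pi/T_t),\qquad b=-e^{-2/\tau}, \tag{3}$$
with $T_t=10+\epsilon\sin(2\pi t/250)$ and $0\le\epsilon\le3$. The independent Gaussian noise $\eta_t$ has variance
$$s_t^2=V_0\,[1-b^2-a_t^2-2a_t^2b/(1-b)]>0.$$
This choice was designed to keep the variance of $x_t$ constant. It does so only approximately.

**Proposition 1.** *Both processes lie in some $\mathcal G_\kappa$. For all $m$ and $d$, they have $\delta_\infty>0$ when $\epsilon>0$, and $\delta_\infty/\epsilon$ has a positive limit as $\epsilon\to0$.*

*Proof.* For (2) this is immediate, since the spectrum of $x^0$ is bounded above and below.

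For (3), write a noise-free solution as $e^{-t/\tau}y_t$ and put $c_t=\cos(2\pi/T_t)$. Step $t$ of the recursion preserves the form
$$(1-c_t)(y+y')^2+(1+c_t)(y-y')^2$$
in two successive values $y,y'$. During one modulation period, $c_t$ rises once and falls once. The changes of $c_t$ therefore enlarge the form by a factor of at most $\tan^2(\pi/7)/\tan^2(\pi/13)<4$, while damping contributes $e^{-10}$. Hence impulse responses decay exponentially, and the map $\eta\mapsto x$ is bounded on $\ell^2$. Its inverse is banded and bounded, which gives both eigenvalue bounds.

Let $V_t=\mathbb Ex_t^2$ and $W_t=\mathbb Ex_tx_{t-1}$. If $V_t$ were a constant $V$, Eq. (3) would give
$$W_t=a_tV+bW_{t-1},\qquad 2a_tb\Big[W_{t-1}-\frac{a_tV}{1-b}\Big]=\Big(\frac V{V_0}-1\Big)s_t^2 .$$
Since $a_tb<0$, the bracket has constant sign. By the first equation its period average is zero, so it vanishes. The first equation then gives $a_{t+1}=a_t$ for all $t$, a contradiction. Thus $V_t$ varies and $\delta_\infty>0$. The same argument, applied to the moment equations linearized at $\epsilon=0$, shows that $\partial_\epsilon V_t$ varies with $t$ there. ∎

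## III. POWER OF THE TEST

### A. The power function

A surrogate is $Ux$, where $U$ multiplies the $l$-th Fourier coefficient by $e^{i\phi_l}$. The phases are independent and uniform for $0<l<N/2$, with $\phi_{-l}=-\phi_l$ and $\phi_0=\phi_{N/2}=0$. Thus $U$ is real, orthogonal and circulant. We draw $B\ge2$ independent surrogates $x^{(j)}=U_jx$.

The correlation sum is
$$C(x)=\langle k(v_s-v_t)\rangle,$$
where the kernel $k$ is even, bounded, integrable and not almost everywhere zero. The *step kernel* is the indicator of $r\mathcal B$, where $\mathcal B$ is the unit ball of any norm. The *Gaussian kernel* [15] is $e^{-|y|^2/2r^2}$. Omitting the wrapped delay vectors, or applying a fixed Theiler correction, changes $C$ by $O(1/N)$ and affects none of our results.

As in Ref. [2], $z$ is the absolute difference between $C(x)$ and the mean over the surrogates, divided by their sample standard deviation. The test rejects if $z>z_*$, for a fixed $z_*>0$.

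Let $\gamma_S$ be the centered Gaussian density with covariance $S$, and let $\Psi(S)=\int k\,\gamma_S$. Define
$$\Delta=\langle\Psi(\Sigma_s+\Sigma_t)\rangle-\Psi(2\bar\Sigma), \tag{4}$$
$$g=2\langle k*\gamma_{\Sigma_t}\rangle,\qquad \bar g=2\,k*\gamma_{\bar\Sigma},\qquad q(v)=\tfrac12v^T\Big(\int\nabla^2\bar g\;\gamma_{\bar\Sigma}\Big)v .$$
With $F_f(x)=N^{-1/2}\sum_tf(v_t)$ and $h=\bar g-q$, the relevant variances for data and surrogates are
$$\sigma_{\rm d}^2=\operatorname{Var}_\Gamma F_{g-q},\qquad \sigma_{\rm s}^2=\operatorname{Var}_{\bar\Gamma}F_h .$$
Throughout, $K$ denotes positive constants that do not depend on $N$ or on $\Gamma\in\mathcal G_\kappa$.

**Theorem 1.** *Put $\theta=\sqrt N\Delta/\sigma_{\rm s}$ and $\lambda=\sigma_{\rm d}/\sigma_{\rm s}$. Uniformly over $\Gamma\in\mathcal G_\kappa$,*
$$\Pr(z>z_*)=\Pr\left\{\Big|\theta+\sqrt{\lambda^2+1/B}\;Z\Big|>z_*\sqrt{\frac{\chi^2_{B-1}}{B-1}}\right\}+o(1), \tag{5}$$
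*where the standard normal $Z$ and the chi-square variable are independent. For large $N$,*
$$1/K\le\sigma_{\rm s}\le K,\qquad \sigma_{\rm d}\le K,\qquad |\lambda^2-1|\le K|\Gamma-\bar\Gamma|_4 .$$
*These statements also hold uniformly over any uniformly bounded, $L^1$-compact family of kernels.*

Thus the power tends to one exactly when $\sqrt N|\Delta|\to\infty$. A fixed stationary process gives $\theta\to0$ and $\lambda\to1$, which is the usual null distribution.

### B. Proof of Theorem 1

The functions $g$ and $\bar g$ are even, and their derivatives of each order are bounded. In a Taylor expansion about $\bar\Sigma$ the linear terms average to zero, so
$$|\Delta|+\sup|g-\bar g|+\sup|\nabla(g-\bar g)|\le K\delta^2. \tag{6}$$
We use the Gaussian Poincaré inequality $\operatorname{Var}f(x)\le\kappa\,\mathbb E|\nabla f|^2$. A tilde denotes centering, conditional on the phases where these occur. The symbol $O_1(1/N)$ denotes a term with mean absolute value at most $K/N$.

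**Lemma 1.** *For every $\Gamma\in\mathcal G_\kappa$,*
$$C(x)=\Psi(2\bar\Sigma)+\Delta+N^{-1/2}\tilde F_g(x)+O_1(1/N).$$

*Proof.* Write $x=y+\zeta$, where $\zeta$ is white Gaussian noise of variance $1/\kappa$ and $y$ is an independent Gaussian vector with covariance $\Gamma-I/\kappa$. Let $u_t$ be the delay vectors of $y$. Put $k_n=k*\gamma_{nI/\kappa}$ and
$$\omega_{st}=k(v_s-v_t)-k_1(v_s-u_t)-k_1(u_s-v_t)+k_2(u_s-u_t).$$
If the windows of $s$ and $t$ are disjoint, averaging over the noise in either window annihilates $\omega_{st}$. Hence $\mathbb E\,\omega_{st}\omega_{s't'}=0$ unless each of the four windows meets another. Only $O(N^2)$ quadruples remain, so $\langle\omega_{st}\rangle=O_1(1/N)$.

Now put
$$e_v=\langle e^{i\xi\cdot v_t}\rangle,\qquad e_u=\langle e^{i\xi\cdot u_t}\rangle,\qquad w=e^{-|\xi|^2/2\kappa},\qquad \mu=\mathbb Ee_v=w\,\mathbb Ee_u .$$
Let $\hat k=(2\pi)^{-m}\int k(y)e^{-i\xi\cdot y}dy$, which is bounded, real and even. Fourier inversion gives
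$$C=\int\hat k\,\big[2w\,e_ve_u^*-w^2|e_u|^2\big]d\xi+O_1(1/N).$$
Expand about the means. The terms linear in $\tilde e_u$ cancel under $\xi\mapsto-\xi$, leaving
$$\int\hat k\,[\mu^2+2\mu\tilde e_v]\,d\xi+\int\hat k\,\big[2w\,\tilde e_v\tilde e_u^*-w^2|\tilde e_u|^2\big]d\xi .$$
The first integral equals $\langle\Psi(\Sigma_s+\Sigma_t)\rangle+N^{-1/2}\tilde F_g$. By the Poincaré inequality, $e_v$ and $e_u$ have variances at most $K|\xi|^2/N$. The second integral is therefore $O_1(1/N)$. ∎

**Lemma 2.** *Put $U_0=I$. Let $A_j=U_j\Gamma U_j^T-\bar\Gamma$ for $j\ge1$, and $G_{ij}=U_i\Gamma U_j^T$ for $i\ne j$. Every entry of these matrices has fourth moment at most $K/N^2$ with respect to the phases.*

*Proof.* Each row of $U$ is a unit vector whose Fourier coefficients have modulus $N^{-1/2}$. It is therefore $\sqrt{2/N}$-Lipschitz in the phases. Each entry in question is then $L$-Lipschitz with $L=KN^{-1/2}$.

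On the torus, $\operatorname{Var}f\le\mathbb E|\nabla f|^2$. Applied to a centered $L$-Lipschitz function $f$ and then to $f^2$, this gives $\mathbb Ef^4\le5L^4$.

It remains to bound the means. The matrix $\mathbb EU$ projects onto the frequencies $0$ and $N/2$, so its rows have norm at most $\sqrt{2/N}$. The entries of $\mathbb EG_{ij}$ are thus $O(N^{-1/2})$. In the Fourier basis, averaging $U\Gamma U^T$ retains the diagonal, which represents $\bar\Gamma$, and at most two further entries, which couple $0$ and $N/2$. The entries of $\mathbb EA_j$ are thus $O(1/N)$. ∎

**Lemma 3.** *Let $x',x''$ be centered and jointly Gaussian, with covariances in $\mathcal G_\kappa$ and cross-covariance $G$. Suppose that $\operatorname{Cov}(x')=\bar\Gamma+A$. For $f=h$ or $f=g-q$,*
$$|\operatorname{Var}F_h(x')-\sigma_{\rm s}^2|\le K|A|_4,\qquad |\operatorname{Cov}(F_h(x'),F_f(x''))|\le K\big(|A|_4+|G|_4^4\big).$$

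*Proof.* Consider centered, jointly Gaussian $m$-vectors $v,v'$ with cross-covariance $J$. Price's theorem [12] states that
$$\frac{\partial}{\partial J_{il}}\,\mathbb E[f_1(v)f_2(v')]=\mathbb E[\partial_if_1(v)\,\partial_lf_2(v')].$$
Replace $J$ by $uJ$, $0\le u\le1$, and expand about $u=0$. Odd derivatives of $h$ and $f$ have mean zero, and derivatives of order at least two are bounded. With $H=\mathbb E\nabla^2h(v)$, Taylor's formula gives
$$\begin{aligned}
|\operatorname{Cov}(h(v),f(v'))|&\le K(\|H\|\|J\|^2+\|J\|^4),\\
|\mathbb E[\partial_ih(v)\,\partial_lh(v')]|&\le K(\|H\|\|J\|+\|J\|^3),\\
|\operatorname{Cov}(\partial_i\partial_lh(v),h(v'))|&\le K\|J\|^2 .
\end{aligned}\tag{7}$$
By the choice of $q$, $H$ vanishes when $\operatorname{Cov}(v)=\bar\Sigma$. Hence $\|H\|\le K\|\operatorname{Cov}(v)-\bar\Sigma\|$.

For an $N\times N$ matrix $M$, let $M_{[st]}$ be the block given by the windows of $s$ and $t$. Then
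$$\sum_t\|M_{[st]}\|^2\le K\|M\|_{\rm op}^2,\qquad \frac1N\sum_{s,t}\|M_{[st]}\|^4\le K|M|_4^4,\qquad \langle\|M_{[ss]}\|\rangle\le K|M|_4. \tag{8}$$
The first sum may also be taken over $s$. Summing the first line of (7) with $J=G_{[st]}$ proves the covariance bound.

For the variance, interpolate along $\bar\Gamma+uA$ and put $J=(\bar\Gamma+uA)_{[st]}$. By Gaussian interpolation and the last two lines of (7), the $u$-derivative of $\operatorname{Cov}(h(v_s),h(v_t))$ is bounded by
$$K\Big\{(\|A_{[ss]}\|+\|A_{[tt]}\|)\|J\|^2+\|A_{[st]}\|\big(\|A_{[ss]}\|\|J\|+\|J\|^3\big)\Big\}.$$
Sum over $s,t$ and divide by $N$. By (8) and the Cauchy–Schwarz and Hölder inequalities, the result is at most $K|A|_4$. ∎

*Reduction.* Given the phases, $x^{(j)}$ is Gaussian with covariance $\bar\Gamma+A_j\in\mathcal G_\kappa$. Since $U_j$ is circulant, the shift average of this covariance is again $\bar\Gamma$. By Lemma 2, its value of $\delta^2$ has mean at most $K/N$. Lemma 1 and (6) give
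$$C(x^{(j)})=\Psi(2\bar\Sigma)+N^{-1/2}\tilde F_{\bar g}(x^{(j)})+O_1(1/N). \tag{9}$$
Surrogates preserve circular autocovariances, so $F_q(x^{(j)})=F_q(x)$ identically. This common fluctuation is of the kind discussed in Ref. [9]. Subtracting it yields
$$\sqrt N\,[C(x)-C(x^{(j)})]=\sqrt N\Delta+Y_0-Y_j+o_P(1), \tag{10}$$
where $Y_0=\tilde F_{g-q}(x)$ and $Y_j=\tilde F_h(x^{(j)})$.

*Joint normality.* Fix real numbers $\alpha_0,\dots,\alpha_B$ and the phases, and regard $Y=\sum_j\alpha_jY_j$ as a function of $x$. Because the $U_j$ are orthogonal, $\|\nabla^2Y\|_{\rm op}\le KN^{-1/2}$. Because $Y$ is even, $|\nabla Y|\le KN^{-1/2}|x|$. The same gradient bound gives $\sigma_{\rm d},\sigma_{\rm s}\le K$.

Theorem 2.2 of Ref. [13] applies to a $C^2$ function $Y$ of $x\sim\mathcal N(0,\Gamma)$ with finite fourth moment. It bounds the total variation distance to the normal law of equal mean and variance by
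$$\frac{2\sqrt5\,\|\Gamma\|_{\rm op}^{3/2}\,(\mathbb E|\nabla Y|^4)^{1/4}\,(\mathbb E\|\nabla^2Y\|_{\rm op}^4)^{1/4}}{\operatorname{Var}Y}\le\frac{KN^{-1/2}}{\operatorname{Var}Y}.$$
Treating the case $\operatorname{Var}Y\le N^{-1/4}$ directly, we obtain, conditionally on the phases,
$$\big|\mathbb Ee^{iY}-e^{-\operatorname{Var}Y/2}\big|\le KN^{-1/4}.$$
By Lemmas 2 and 3, this conditional variance differs from $\alpha_0^2\sigma_{\rm d}^2+\sigma_{\rm s}^2\sum_{j\ge1}\alpha_j^2$ by a term of mean absolute value $O(N^{-1/4})$. Hence $Y_0,\dots,Y_B$ are asymptotically independent normal variables with variances $\sigma_{\rm d}^2,\sigma_{\rm s}^2,\dots,\sigma_{\rm s}^2$.

*Non-degeneracy.* With $\mathcal T_n=\mathbb E_{\bar\Gamma}\nabla^nF_h$, the Hermite expansion gives
$$\sigma_{\rm s}^2=\sum_{n\ge1}\frac{\mathcal T_n\cdot\bar\Gamma^{\otimes n}\mathcal T_n}{n!}\ge\sum_{n\ge1}\frac{\kappa^{-n}}{n!}|\mathcal T_n|^2 .$$
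For $N>2(m-1)d$, only the term $h(v_t)$ depends on both the first and the last component of $v_t$. Put $\psi=k*\gamma_{2\bar\Sigma}$. For every multi-index $\beta$ with $n=|\beta|+2\ge4$, it follows that
$$\sigma_{\rm s}^2\ge\frac{4\kappa^{-n}}{n!}\big[\partial^\beta\partial_1\partial_m\psi(0)\big]^2 .$$
If all these derivatives vanished, the entire function $\partial_1\partial_m\psi$ would be affine. It decays at infinity, so it would be zero, which forces $\hat k=0$. Thus one of the derivatives is nonzero. Continuity in $(\bar\Sigma,k)$ and compactness give $\sigma_{\rm s}\ge1/K$.

*Completion.* Along any subsequence on which $\sigma_{\rm d}$, $\sigma_{\rm s}$ and $\theta\in[-\infty,\infty]$ converge, (10) gives (5), because the mean and variance of a normal sample are independent. This also proves uniformity. Finally, replacing $g$ by $\bar g$ changes $\sigma_{\rm d}$ by at most $K\delta^2$, and $\delta\le K|\Gamma-\bar\Gamma|_4$. Lemma 3 with $A=\Gamma-\bar\Gamma$ then gives the bound on $\lambda$. ∎

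### C. The detection threshold

**Theorem 2.** *Consider any sequence of covariances in $\mathcal G_\kappa$.*

*(a) For every kernel, the power stays bounded away from one if $N\delta^4$ is bounded.*

*(b) Take a Gaussian kernel of any width, or a step kernel supported in a Euclidean ball of radius $\bar r<\sqrt{3/\kappa}$. Then*
$$\delta^2/K\le\Delta\le K\delta^2,$$
*and the power tends to one if and only if $N\delta^4\to\infty$.*

*(c) Let an arbitrary test have level $\alpha<1$ for standard white noise. If $N\delta_N^4$ is bounded, its smallest power over $\{\Gamma\in\mathcal G_\kappa:\delta\ge\delta_N\}$ stays bounded away from one. If $N\delta_N^4\to0$, this smallest power is at most $\alpha+o(1)$.*

*Proof.* Part (a) follows from (5) and (6).

For (b), note that $D=\Sigma_s+\Sigma_t-2\bar\Sigma$ has $\langle D\rangle=0$ and $\langle\|D\|^2\rangle=2\delta^2$. It therefore suffices to show that the second derivative of $\Psi$ in any symmetric direction $D$ satisfies
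$$\Psi''(S)[D,D]\ge\Psi(S)\|D\|^2/K\qquad\text{for } (2/\kappa)I\le S\le2\kappa I. \tag{11}$$
For the Gaussian kernel, $\Psi(S)=\det(I+S/r^2)^{-1/2}$. Hence $\Psi''\ge\frac12\Psi\operatorname{tr}\{[(r^2I+S)^{-1}D]^2\}$, which gives (11).

For the step kernel, put $D_S=S^{-1/2}DS^{-1/2}$. Then
$$\gamma_S''\ge\gamma_S\,(\ln\gamma_S)''=\gamma_S\,\big[\tfrac12\|D_S\|^2-|D_SS^{-1/2}y|^2\big].$$
The probability density $k\gamma_S/\Psi(S)$ is even and log-concave. Marginals of log-concave densities are log-concave [16], so its one-dimensional marginals are symmetric and unimodal on $[-\bar r,\bar r]$. Their second moments are at most $\bar r^2/3$. Therefore
$$\Psi''\ge\Psi\,\big(\tfrac12-\kappa\bar r^2/6\big)\|D_S\|^2,$$
which gives (11).

For (c), take independent observations whose successive pairs have variances $(1+\epsilon,1-\epsilon)$ or $(1-\epsilon,1+\epsilon)$, chosen by independent fair coins. An unpaired observation has variance one. With $\epsilon^2=2\delta_N^2$ and $N$ large, each of these covariances lies in $\mathcal G_\kappa$ and has $\delta\ge\delta_N$. The likelihood ratio of one pair, averaged over its coin, is
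$$\ell=\frac1{\sqrt{1-\epsilon^2}}\exp\Big[-\frac{\epsilon^2(x_1^2+x_2^2)}{2(1-\epsilon^2)}\Big]\cosh\frac{\epsilon(x_1^2-x_2^2)}{2(1-\epsilon^2)} .$$
Since $\ln\cosh u\ge u^2/2-u^4/12$, white noise gives $-\mathbb E\ln\ell\le K\epsilon^4$. The Kullback–Leibler divergence of white noise from the mixture is thus $\mathcal D\le KN\epsilon^4$.

By the data processing inequality, the mixture is accepted with probability at least $\exp[-(\mathcal D+\ln2)/(1-\alpha)]$. By Pinsker's inequality, it is rejected with probability at most $\alpha+\sqrt{\mathcal D/2}$. The smallest power cannot exceed the average over the mixture. ∎

The sign in (b) means that non-stationary data have more close pairs than their surrogates. Some restriction on the step radius is necessary. For the Euclidean norm, the two laws compared in (4) have the same mean squared length. Hence $\int_0^\infty r\Delta(r)\,dr=0$, and $\Delta(r)$ must change sign when $\delta>0$.

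### D. The dimension estimate

Let $C(r)$ be the correlation sum with the step kernel. The chord estimator [3] is
$$\nu=\frac{\ln5}{\ln(R_0/R_1)},\qquad R_0=\rho\hat s,\qquad R_1=\inf\{r:C(r)\ge C(R_0)/5\}.$$
Here $\hat s$ is the sample standard deviation, which data and surrogates share. Ref. [2] uses $\rho=1$.

Write $\Psi_r$ for $\Psi$ at radius $r$, and put
$$c(r)=\langle\Psi_r(\Sigma_s+\Sigma_t)\rangle,\qquad \bar c(r)=\Psi_r(2\bar\Sigma).$$
Both functions are analytic, with positive derivative for $r>0$. Let $r_0=\rho\,\bar\Sigma_{11}^{1/2}$, and define $r_1$ by $\bar c(r_1)=\bar c(r_0)/5$. The kernel
$$k_\rho=1_{r_1\mathcal B}-\tfrac15\,1_{r_0\mathcal B}$$
has $\Delta_\rho=\Delta(r_1)-\Delta(r_0)/5$ as its value of (4).

**Theorem 3.** *Let $z$ be computed from $\nu$, for any sequence of covariances in $\mathcal G_\kappa$.*

*(a) If $\sqrt N|\Delta_\rho|\to\infty$, the power tends to one. If $\delta\to0$, the power is given by (5) for the kernel $k_\rho$. In particular, it stays bounded away from one if $N\delta^4$ is bounded.*

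*(b) If $N\delta^4\to\infty$, the power as a function of $\rho$ tends to one in Lebesgue measure on every bounded interval.*

*(c) For a cyclostationary process with $\delta_\infty>0$, the power tends to one for all $\rho$ outside a discrete subset of $(0,\infty)$.*

*Proof.* (a) Changing the radius by $O(N^{-1/2})$ changes $\nabla g$ uniformly by $O(N^{-1/2})$. For deterministic $r$ in a compact subset of $(0,\infty)$, Lemma 1 and the Poincaré inequality therefore give
$$C(r+uN^{-1/2})-C(r)=c'(r)\,uN^{-1/2}+o_P(N^{-1/2}). \tag{12}$$
Since $C$ is monotone in $r$, this holds uniformly for bounded $u$. By (9), it also holds for the surrogates with $\bar c$ in place of $c$.

Define $r_1'$ by $c(r_1')=c(r_0)/5$. Then $c(r_1)-c(r_1')=\Delta_\rho$, so $|r_1-r_1'|$ is of the exact order of $|\Delta_\rho|$. Also $R_0=r_0+O_P(N^{-1/2})$. Inverting (12) shows that $R_1$ is within $O_P(N^{-1/2})$ of $r_1'$ for the data, and of $r_1$ for the surrogates. This proves the first assertion.

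For the second, we may pass to subsequences and assume that $\sqrt N\Delta_\rho$ is bounded. Since $\delta\to0$, we have $c'-\bar c'\to0$ locally uniformly. For data and surrogates alike, (12) gives
$$R_1-r_1=\frac{\bar c'(r_0)(R_0-r_0)/5-[C(r_1)-C(r_0)/5]}{\bar c'(r_1)}+o_P(N^{-1/2}).$$
Linearize $\nu$ in $(R_0,R_1)$. The terms in $R_0$ are common to all series and cancel from $z$. What remains is a nonzero multiple of the correlation sum with kernel $k_\rho$, to which Theorem 1 applies.

(b), (c) The function $\Psi_r(S)=r^m\int_{\mathcal B}\gamma_S(ry)\,dy$ is entire in $r$, and its $S$-derivatives are locally uniformly bounded. By the expansion leading to (6), the functions $\Delta(r)/\delta^2$ are entire and locally uniformly bounded. By Montel's theorem, every subsequence has a further subsequence along which they converge, together with $\bar\Sigma$. In case (c) the whole sequence converges.

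Let $\Lambda(r)$ be the limit of $\Delta(r)/[\delta^2\bar c(r)]$. By (11), $\Lambda(r)\ge1/K$ for all small $r$. Moreover, $\Lambda(r)\to0$ as $r\to\infty$, because $\Psi_r''=-\int_{y\notin r\mathcal B}\gamma_S''$ tends to zero uniformly in $S$. Now
$$\Delta_\rho/\delta^2\to\tfrac15\,\bar c(r_0)\,[\Lambda(r_1)-\Lambda(r_0)],$$
and the limit is analytic in $\rho$.

If this limit vanished identically, $\Lambda$ would be invariant under $r_0\mapsto r_1$. Iterates of this map tend to zero, so $\Lambda\ge1/K$ would hold everywhere, a contradiction. The zeros are therefore isolated. For all other $\rho$, part (a) gives power tending to one along the subsequence. This proves (c), and (b) follows from the subsequence criterion for convergence in measure. ∎

The direction of the effect on the dimension can also be determined. Since $c/\bar c\to1$ at infinity, the local slopes obey the sum rule
$$\int_0^\infty\Big[\frac{d\ln\bar c}{d\ln r}-\frac{d\ln c}{d\ln r}\Big]\frac{dr}r=\ln\frac{\langle\det(\Sigma_s+\Sigma_t)^{-1/2}\rangle}{\det(2\bar\Sigma)^{-1/2}}\ge\frac{\delta^2}K .$$
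The inequality is (11) in the limit $r\to0$. Integrated over logarithmic scales, non-stationarity always lowers the apparent dimension.

### E. The modulated oscillators

By Proposition 1, Theorems 2(b) and 3(c) apply to the processes (2) and (3) for every nonzero modulation, every delay and every embedding dimension. Under the conditions of those theorems, the absence of rejections at small $m$ in Ref. [2] does not persist as $N\to\infty$.

For weak modulation, write $\Sigma_t=\Sigma+\epsilon\dot\Sigma_t+O(\epsilon^2)$ for the unwrapped vectors. In both examples $\dot\Sigma_t$ has period average zero, and $\Gamma$ differs from its unmodulated value by $O(\epsilon)$ in operator norm. If $\epsilon=O(N^{-1/4})$, Theorem 1 and a Taylor expansion of (4) give $\lambda\to1$ and
$$\theta=\frac{\sqrt N\,\epsilon^2}{\sigma_{\rm s}}\big\langle\Psi''(2\Sigma)[\dot\Sigma_t,\dot\Sigma_t]\big\rangle+o(1). \tag{13}$$
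By Lemma 3, $\sigma_{\rm s}$ may be evaluated for the unmodulated process. The critical modulation depth is thus of order $N^{-1/4}$, and halving it requires sixteen times as much data.

For a closed form, take process (2) with $m=1$, $V_0=1$ and a Gaussian kernel. Put $p=1/(r^2+2)$, and let $\varrho_u$ be the autocorrelation of $x^0$. Then $\Psi''(2)=\frac34rp^{5/2}$, $\langle\dot\Sigma_t^2\rangle\to2$, and $\psi(v)=rp^{1/2}e^{-pv^2/2}$ in the limit. The Hermite expansion of $\sigma_{\rm s}^2$ turns (13) into
$$\theta=\frac34\sqrt N\,\epsilon^2\Big[\sum_{n\ge2}\binom{2n}{n}4^{-n}p^{2n-4}\sum_u\varrho_u^{2n}\Big]^{-1/2}+o(1).$$

As a rough illustration, take a wide kernel and approximate $\sum_u\varrho_u^4$ by $3\tau/16$. Then $\theta\approx\epsilon^2\sqrt{8N/\tau}$. For $N=8192$ and $\tau=50$, this is about $1.4$ at $\epsilon=0.2$ and $3.3$ at $\epsilon=0.3$. Timmer observed the onset of clear rejection in the same range, although with a different statistic.

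## IV. CONCLUSION

The sensitivity to non-stationarity found for two simulated processes in Ref. [2] is a general property of the surrogate data test. Equation (5) gives its asymptotic power for every covariance in $\mathcal G_\kappa$. With the kernels of Theorem 2(b), the threshold $\delta\sim N^{-1/4}$ is necessary and sufficient, and no test improves it uniformly over this class. A rejection based on these statistics therefore supports nonlinearity only if variations of the covariance of this size have been excluded by other means.

The results are asymptotic, with $m$, $d$ and $B$ fixed, and they do not cover amplitude adjusted surrogates. For the chord estimator, we have not ruled out that a prescribed radius, such as $\rho=1$, is exceptional for a particular process. That question reduces to the explicit Gaussian integral $\Delta_\rho$.
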